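\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{qcircuit}
\usepackage{physics}
\usepackage{hyperref}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Reaching the limit of encoded readout with Bell-flagged repetition codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurement errors can be suppressed by encoding a qubit in a repetition code just before it is read, but the encoding gates leave an error floor. For two-qubit depolarizing noise of strength $\eps$, the best known floors are $\eps/4$ with post-selection, as in the circular repetition code, and $3\eps/4$ without it. In this work we lower both. A line of three qubits, in which the data qubit is coupled to half of a Bell pair, reaches $\eps/8$ and doubles the tolerable gate error. We prove that this is optimal to leading order among all protocols, whatever their size, gates, adaptivity or post-selection, and that no protocol gets below $\eps/4$ without an entangled ancilla. With a fourth qubit the floor is $5\eps/8$ and no shot is discarded. This value is optimal for CNOT circuits that apply only Clifford gates to the data qubit before its first CNOT, and it is within $\eps/128$ of optimal for all CNOT circuits. All results are analytical.
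\end{abstract}

\maketitle

\section{Introduction}

Quantum computations end with measurements, and on many processors these are the least reliable operations. Calibration and post-processing can remove the resulting bias from averages~\cite{bravyi}, but they do not repair individual shots. For that purpose one can copy the computational-basis value of a qubit onto ancillas and measure all of them. The idea goes back at least to Deuar and Munro~\cite{deuar}. With perfect gates it suppresses the error exponentially in the number of copies~\cite{dallarno,linden}, and adaptive choices can help further~\cite{byrne}.

Noisy gates set a floor. Let $\eps$ be the depolarizing strength of a CNOT. G\"unther \emph{et al.}~\cite{gunther} compared several repetition layouts and proposed a circular one, in which a flag qubit rejects most encoding faults. In their noise model the circular code has floor $\eps/4$, and their best layouts without post-selection have floor $3\eps/4$. Hicks \emph{et al.}~\cite{hicks} found the same two constants for repetition codes and no smaller ones for Hamming codes. The purification protocol of Kim \emph{et al.}~\cite{kim} also converges to $\eps/4$ at leading order as ancillas are added, and recent experiments on superconducting devices see the benefit of extra copies saturate~\cite{czaban}. To our knowledge, $\eps/4$ and $3\eps/4$ are the best published values.

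Here we ask how low the floor can be. With post-selection the answer is $\eps/8$. Without it, the answer for CNOT circuits lies between $79\eps/128$ and $80\eps/128=5\eps/8$. Both improvements are achieved by small nearest-neighbour circuits.

Our ingredients have a history. A Bell pair reveals both bits of a Pauli error on one of its halves, as in superdense coding~\cite{dense}. Our three-qubit circuit is a flagged check of the type introduced by Chao and Reichardt~\cite{chao} and developed as coherent Pauli checks~\cite{debroy,vandenberg}. Ref.~\cite{vandenberg} in particular discusses both flags on check qubits and repetition readout. Counting the undetectable faults of the first gates is standard in magic state injection~\cite{li,gidney}. The contributions of this work are the lower readout floors, the scheme without post-selection, and the bounds on all protocols.

Section~\ref{sec:theory} introduces the encodings and the noise model. Section~\ref{sec:results} gives their error rates, compares them with the lower bounds and applies them to quantum simulation. Section~\ref{sec:conclusions} concludes, and the appendices contain the proofs.

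\section{Theory}
\label{sec:theory}

\subsection{Repetition codes with a Bell flag}

Following Ref.~\cite{gunther}, we call the qubit to be read the \emph{root}, $r$. An ordinary encoding starts with a CNOT from $r$ to an ancilla in $\ket{0}$. Four of the sixteen Pauli errors after this gate, namely $XX$, $YX$, $XY$ and $YY$, flip both copies and cannot be noticed. The first two are equivalent to a flip of the root before the gate. The other two also carry a phase error on the ancilla, which is invisible only because the ancilla was prepared in $\ket{0}$. Our encodings expose it.

\paragraph*{Bell-flagged encoding.}
Take a line $r$--$f$--$a$ with $f$ and $a$ in $\ket{0}$, and apply
\begin{equation}
\qquad\Qcircuit @C=0.8em @R=0.7em {
\lstick{r} & \qw & \qw & \ctrl{1} & \qw & \qw & \meter \\
\lstick{f} & \gate{H} & \ctrl{1} & \targ & \ctrl{1} & \gate{H} & \meter \\
\lstick{a} & \qw & \targ & \qw & \targ & \qw & \meter
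}
\label{eq:circuit}
\end{equation}
We call the three CNOTs $G_1$, $G_2$, $G_3$. The first prepares a Bell pair on $fa$. If the root is $\ket{x}$, the second turns the pair into $(\ket{x,0}+\ket{x\oplus1,1})/\sqrt2$, and the third turns this into $\ket{+}\ket{x}$. The encoding is therefore
\begin{equation}
(\alpha\ket0+\beta\ket1)\ket{00}\mapsto\alpha\ket{000}+\beta\ket{101}.
\end{equation}
A shot is accepted if the flag $f$ reads $0$ and the bits $r$ and $a$ agree. Their common value is the output. Only $G_2$ touches the root, and $G_1$ can run while the preceding computation finishes.

\paragraph*{Split variant.}
Two more CNOTs copy $r$ and $a$ onto fresh qubits, giving the line $r'$--$r$--$f$--$a$--$a'$. The flag must again read $0$. The \emph{strict} rule requires all four data bits to agree. The \emph{relaxed} rule requires at least three to agree and outputs the majority.

\paragraph*{Backup encoding.}
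To avoid post-selection, take a line $b$--$r$--$f$--$a$. First copy the root onto $b$ with a CNOT, and then run circuit~\eqref{eq:circuit}. If that circuit accepts, use its output. Otherwise output the measured value of $b$.

All three layouts are paths, so they fit the heavy-hexagonal lattice without routing.

\subsection{Modelling hardware noise}
\label{sec:model}

We use the noise model of Refs.~\cite{gunther,hicks}. Preparations, idling and single-qubit gates are perfect. Every two-qubit gate is followed by
\begin{equation}
\Lambda(\rho)=(1-\eps)\rho+\eps\,\frac{I_4}{4}\otimes\Tr_{\rm pair}\rho ,\qquad 0<\eps<1.
\end{equation}
Equivalently, with probability $\eps$ the gate is \emph{faulty} and is followed by a uniformly random two-qubit Pauli operator. The CNOT error rate of Ref.~\cite{gunther} is $p=3\eps/4$. A measurement flips the qubit with probability $0<q<1/2$ and then projects it on the computational basis. Thus measuring the same qubit again gives nothing new, as with destructive readout. All noise events are independent.

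\paragraph*{General protocols.}
A \emph{protocol} receives the root in $\ket{x}$ and any number of ancillas in $\ket0$. It applies a finite sequence of single-qubit unitaries, two-qubit unitaries on arbitrary pairs, and measurements. Each operation may depend on earlier outcomes and on random bits. The protocol then outputs a bit or discards the shot.

For uniformly random $x$, let $W$, $R$ and $D=1-W-R$ be the probabilities of a wrong output, a right output and a discard. The \emph{logical error} is
\begin{equation}
P=\frac{W}{W+R},\qquad W+R>0 .
\end{equation}
A lower bound on $P$ also bounds the error on the worse of the two inputs. For our circuits the error is the same on both. A protocol is \emph{deterministic} if $D=0$.

\section{Results}
\label{sec:results}

\subsection{Performance of the encodings}

\paragraph*{Result 1.}
Let the final readouts of $r$, $f$, $a$ in circuit~\eqref{eq:circuit} have flip probabilities $t_r$, $t_f$, $t_a$. Put $\delta=(1-\eps)^3$ and $\gamma=1-\eps-\delta$. Then
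\begin{align}
W&=\frac\eps8+\frac\gamma4\,t_r+\delta\,(1-t_f)\,t_rt_a,\label{eq:W}\\
R&=\frac\eps8+\frac\gamma4(1-t_r)+\delta(1-t_f)(1-t_r)(1-t_a).\label{eq:R}
\end{align}
For direct readout, where all three flip probabilities equal $q$, this gives
\begin{equation}
P=\frac\eps8+q^2+\frac{7\eps q}{8}+\frac{9\eps^2}{32}+O\big((\eps+q)^3\big).
\label{eq:P3}
\end{equation}

\paragraph*{Result 2.}
The backup encoding is deterministic and has
\begin{equation}
P\le F(\eps)+\frac{11}{4}\eps q+4q^2,\qquad F(\eps)=\frac{5\eps}{8}-\frac{\eps^2}{8}.
\label{eq:P4}
\end{equation}

Both results are proved in Appendix~\ref{app:circuits}, together with the comparison in Table~\ref{tab}. To leading order, the Bell flag beats a bare measurement when $p<6q$, whereas the circular code needs $p<3q$. (Ref.~\cite{gunther} prints the latter condition as $3p<q$. We use the more favourable value, which is the one its noise model gives.) Without post-selection, the condition improves from $p<q$ to $p<6q/5$. The relaxed split variant improves on the six-qubit circular code in every column of the table.

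\begin{table}[t]
\caption{Leading contributions to the logical error from gates alone and from readout alone, and the discard rate to first order. Terms of order $\eps q$ and $\eps^2$ are omitted, and they can matter at percent-level error rates. $N$ counts qubits and $G$ counts CNOTs.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Encoding & $N$ & $G$ & Gates & Readout & Discards\\
\hline
Two copies~\cite{hicks} & 2 & 1 & $\eps/4$ & $q^2$ & $\eps/2+2q$\\
Circular~\cite{gunther} & 6 & 6 & $\eps/4$ & $10q^3$ & $3\eps+q$\\
Bell-flagged & 3 & 3 & $\eps/8$ & $q^2$ & $9\eps/4+3q$\\
Split, relaxed & 5 & 5 & $\eps/8$ & $4q^3$ & $11\eps/4+q$\\
\hline
Majority~\cite{gunther,hicks} & 3 & 2 & $3\eps/4$ & $3q^2$ & 0\\
Backup & 4 & 4 & $5\eps/8$ & $4q^2$ & 0\\
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Large readout errors.}
The floors can be reached even when $q$ is not small. Replace each final measurement by a CNOT ladder on an odd number $L$ of qubits, followed by a majority vote. The union bound and Hoeffding's inequality show that its flip probability obeys
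\begin{equation}
t\le(L-1)\eps+e^{-L(1-2q)^2/2}.
\end{equation}
For $q\le q_0<1/2$, a length $L=O(\log(1/\eps))$ gives $t=O(\eps\log(1/\eps))$. Results 1 and 2 hold with $t$ in place of $q$. The two logical errors then become $\eps/8$ and $5\eps/8$, up to $O(\eps^2\log^2(1/\eps))$.

\paragraph*{Other gate noise.}
Suppose that $G_2$ is followed by the Pauli error $A_rB_f$ with a small probability $\pi_{AB}$, and that all other locations suffer arbitrary weak independent Pauli noise. A single fault on the ancillas alone cannot flip $r$. A single flip of the root after $G_2$ makes $r$ and $a$ disagree. Hence the first-order error of circuit~\eqref{eq:circuit} is
\begin{equation}
\pi_{XX}+\pi_{YX}.
\label{eq:pauli}
\end{equation}
An ordinary encoding with the same first gate has error at least $\pi_{XX}+\pi_{YX}+\pi_{XY}+\pi_{YY}$ to this order. The gain therefore does not rely on perfect ancillas or on identical gates, although its size depends on the noise.

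\subsection{Comparison with the ultimate limits}

\paragraph*{Result 3.}
Every protocol satisfies
\begin{equation}
P\ge\min\Big\{q,\ \frac{\eps}{8-6\eps}\Big\}=\min\Big\{q,\ \frac{p}{6(1-p)}\Big\}.
\label{eq:lb}
\end{equation}
Suppose in addition that, given the earlier outcomes, the first qubit coupled to the root is always unentangled with the other ancillas. Then
\begin{equation}
P\ge\min\Big\{q,\ \frac{\eps}{4-2\eps}\Big\}.
\label{eq:lbsep}
\end{equation}

The proof is in Appendix~\ref{app:post}. Equation~\eqref{eq:lbsep} applies to the repetition codes of Refs.~\cite{gunther,hicks,kim,czaban} at every size, and it explains their common floor. It also shows that three qubits are the fewest that can get below that floor, since a lone ancilla has nothing to be entangled with.

Choosing the better of a bare measurement and the Bell-flagged encoding matches Eq.~\eqref{eq:lb}. As $\eps\to0$, uniformly in $q\le q_0<1/2$, the optimal logical error is therefore
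\begin{equation}
P_{\rm opt}=(1+o(1))\min\{q,\ \eps/8\}.
\end{equation}
Equation~\eqref{eq:lb} also shows that no encoding helps unless $p<6q/(1+6q)$, so the break-even ratio $6$ cannot be improved.

As an example, we evaluate the formulas at $p=1.393\%$ and $q=3\%$, two values that appear in Ref.~\cite{gunther}. By Eq.~\eqref{eq:lbsep}, ordinary repetition codes of any size have $P>0.46\%$. Equations~\eqref{eq:W} and~\eqref{eq:R} give $0.39\%$ for three qubits, with $88\%$ of the shots accepted. The strict five-qubit variant gives $0.26\%$, with $80\%$ accepted. No protocol can get below $0.235\%$.

\paragraph*{Result 4.}
Consider a deterministic protocol in which the first two-qubit gate on the root is a CNOT, in either direction. All other gates are arbitrary. Then
\begin{equation}
P\ge\min\Big\{q,\ F(\eps)-\frac{\eps(1-\eps)}{128}\Big\}.
\label{eq:lbdet}
\end{equation}
If the single-qubit gates applied to the root before that CNOT are Clifford gates, or are absent, then
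\begin{equation}
P\ge\min\{q,\ F(\eps)\}.
\label{eq:lbcliff}
\end{equation}

The proof is in Appendix~\ref{app:det}. The function $F$ is the same as in Eq.~\eqref{eq:P4}. The floor $5\eps/8$ is thus optimal in the second class, which contains all Clifford circuits built from CNOTs. In the larger class, the optimal coefficient of $\eps$ lies between $79/128$ and $80/128$. We have not closed this gap.

\paragraph*{The cost in discarded shots.}
Replacing each discard by a coin toss makes a protocol deterministic. Within the class of Eq.~\eqref{eq:lbcliff}, and for $q\ge F(\eps)$, it follows that
\begin{equation}
W+D/2\ge F(\eps).
\label{eq:trade}
\end{equation}
Now copy the root once and read each of the two copies with circuit~\eqref{eq:circuit}. Discard the shot if both circuits reject, or if they return different values. Otherwise output the value returned. To first order, a fault in the copying gate gives a wrong output with probability $\eps/4$ and a discard with probability $\eps/2$. Each Bell-flagged circuit adds $\eps/8$ to the discards, and all other single faults are corrected. Hence $W=\eps/4$ and $D=3\eps/4$ to first order, which saturates Eq.~\eqref{eq:trade}.

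For $q^2\ll\eps$, the accuracy of the circular code is thus available at a discard rate of $3\eps/4$ instead of $3\eps+q$. No lower rate is possible in this class.

\subsection{Applications to quantum simulation}

Give each qubit of a register its own encoding. The flip patterns in Appendix~\ref{app:circuits} do not depend on the state being measured. Accepted strings therefore follow the ideal Born distribution, with each bit flipped independently with probability $P$. The expectation value of a Pauli string of weight $w$ is multiplied by $(1-2P)^w$.

For the one-qubit H$_2$ Hamiltonian of Ref.~\cite{gunther}, of the form $c_0I+c_zZ+c_xX$, the readout bias of an energy $E$ is exactly $-2P(E-c_0)$. For the Ising magnetization studied there it is $-2P\langle s_z\rangle$. At the floor, the Bell flag halves both biases relative to the circular code.

With independent post-selection on each qubit, the acceptance rate decays exponentially in the register size. The backup encoding avoids this cost. Encoding several roots jointly cannot take the error of any one of them below Results 3 and 4, because the other roots may be regarded as ancillas.

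\section{Conclusions}
\label{sec:conclusions}

The floor $\eps/4$ of repetition readout comes from copying the root onto an unentangled ancilla. A Bell pair halves it, and no protocol can do better to leading order. The same circuit, with one backup copy, lowers the floor without post-selection from $3\eps/4$ to $5\eps/8$.

These statements concern the model of Sec.~\ref{sec:model}, and we have not tested them on hardware. Equation~\eqref{eq:pauli} indicates which error rates decide the gain on a given device. It remains open whether non-Clifford gates can beat $5\eps/8$ deterministically, and what the least discard rate is for errors between $\eps/8$ and $\eps/4$.

\appendix

\section{Error rates of the encodings}
\label{app:circuits}

\paragraph*{Bell-flagged encoding.}
The circuit is Clifford, so every Pauli error propagates to a pattern $e=(e_r,e_f,e_a)$ of flips of the ideal outcome $(x,0,x)$. The pattern does not depend on the input. The table lists the bit flipped by each elementary error placed just after a CNOT.
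\begin{center}
\begin{tabular}{c|cccccc}
 & $X_r$ & $Z_r$ & $X_f$ & $Z_f$ & $X_a$ & $Z_a$\\
\hline
$G_1$ & & & $a$ & $f$ & $a$ & $f$\\
$G_2$ & $r$ & none & $a$ & $f$ & & \\
$G_3$ & & & none & $f$ & $a$ & none
\end{tabular}
\end{center}
There are three cases.
\begin{enumerate}
\item With probability $\eps$, the gate $G_2$ is faulty. Then $e$ is uniform on all eight patterns, whatever else happens.
\item With probability $\gamma$, the gate $G_2$ is not faulty but $G_1$ or $G_3$ is. Then $(e_f,e_a)$ is uniform, and independently $e_r=1$ with probability $t_r$.
\item With probability $\delta$, no gate is faulty, and only the three independent readout flips remain.
\end{enumerate}
The output is wrong exactly for $e=(1,0,1)$ and right exactly for $e=(0,0,0)$. This proves Eqs.~\eqref{eq:W} and~\eqref{eq:R}.

For direct readout, $W=\eps/8+\eps q/2+q^2$ up to third-order terms, and $W+R=1-9\eps/4-3q$ up to second-order terms. Division gives Eq.~\eqref{eq:P3}. We also have
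\begin{equation}
W\le\frac\eps8+\frac{\eps q}{2}+q^2,\qquad D\le\frac{9\eps}{4}+3q .
\label{eq:WD}
\end{equation}
The first inequality uses $\gamma\le2\eps$. The second is a union bound: each gate changes the syndrome $(e_f,e_r\oplus e_a)$ with probability $3\eps/4$, and each measurement changes it with probability $q$.

\paragraph*{Backup encoding.}
If the CNOT onto $b$ is faulty, the output is a uniformly random bit. Otherwise it is wrong in two disjoint cases: circuit~\eqref{eq:circuit} accepts a wrong value, or it rejects and $b$ is misread. With $W$ and $D$ as above,
\begin{equation}
P=\frac\eps2+(1-\eps)(W+qD).
\end{equation}
Since $\eps/2+(1-\eps)\eps/8=F(\eps)$, Eq.~\eqref{eq:WD} implies Eq.~\eqref{eq:P4}.

\paragraph*{Split variant.}
A branch of two qubits reports its input correctly twice with probability $u=(1-\eps)(1-q)^2+\eps/4$. It reports it wrongly twice with probability $v=(1-\eps)q^2+\eps/4$. Under the strict rule, Eqs.~\eqref{eq:W} and~\eqref{eq:R} therefore hold with $t_f=q$ and $t_r=t_a=v/(u+v)$, after multiplying both by $(u+v)^2$.

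Under the relaxed rule, a single fault in $G_1$, $G_2$ or $G_3$ affects the two bits of a branch together, so it has the same effect as before. A faulty branch CNOT causes a tie with probability $1/4$ and is harmless otherwise. A single readout flip matters only on the flag. To first order the error is thus $\eps/8$, and the discard rate is $9\eps/4+\eps/2+q$. Without gate faults, a wrong output needs three of the four data bits to flip, which gives $4q^3$.

\paragraph*{Circular code.}
The code of Ref.~\cite{gunther} has two CNOT ladders of $m$ ancillas starting at the root. Their ends are added onto a flag, for a total of $2m+2$ gates. The shot is discarded if the flag reads $1$, and is otherwise decoded by majority. A fault in the first gate flips every data bit and leaves the flag silent with probability $1/4$. Every other single fault either triggers the flag or flips at most one data bit. Each faulty gate triggers the flag with probability $1/2$. To first order the error is $\eps/4$ and the discard rate is $(m+1)\eps+q$. For $m=2$, readout alone contributes $\binom53q^3$ at leading order.

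\section{Lower bound with post-selection}
\label{app:post}

We bound the likelihood ratio of every outcome, as is done for maximum-confidence measurements~\cite{croke}.

Condition on the history $h$ of outcomes and random bits up to the first measurement or two-qubit gate on the root. The distribution of $h$ does not depend on $x$. Given $h$, the state is $\phi_x\otimes\tau$. Here $\phi_0$ and $\phi_1$ are orthogonal pure states of the root, and the ancilla state $\tau$ is independent of $x$. We will find $\kappa$ such that every final output $o$ obeys
\begin{equation}
\Pr[o\,|\,x\oplus1,h]\ge\kappa\Pr[o\,|\,x,h],\qquad x=0,1.
\label{eq:ratio}
\end{equation}
Taking $o=x$ and averaging over $x$ and $h$ gives $W\ge\kappa R$, where $\kappa$ is the smallest value over the cases below. Hence $P\ge\kappa/(1+\kappa)$.

If the root is never used, then $\kappa=1$. If it is measured first, everything afterwards depends on $x$ only through that outcome. Its probability lies in $[q,1-q]$, so we may take $\kappa=q/(1-q)$.

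Otherwise a gate acts on the root and a partner $j$. Let $E$ denote the other ancillas. Since $\Lambda$ commutes with every unitary on the pair, the rest of the protocol is an $x$-independent measurement on
\begin{equation}
\omega_x=(1-\eps)\,\phi_x\otimes\tau_{jE}+\frac\eps4\,I_{rj}\otimes\tau_E .
\end{equation}
Averaging over the four Pauli operators $Q$ on $j$ gives
\begin{equation}
\frac{I_j}{2}\otimes\tau_E=\frac14\sum_QQ\,\tau_{jE}\,Q\ \ge\ \frac14\tau_{jE}.
\end{equation}
Thus $\tau_{jE}\le k\,I_j\otimes\tau_E$ with $k=2$. If $\tau_{jE}$ is separable, the same holds with $k=1$, because each single-qubit state is at most $I_j$. Using also $\phi_x\le I_r$, we obtain for both $x$
\begin{equation}
\frac\eps4\,I_{rj}\otimes\tau_E\le\omega_x\le\Big[k(1-\eps)+\frac\eps4\Big]I_{rj}\otimes\tau_E .
\end{equation}
So Eq.~\eqref{eq:ratio} holds with $\kappa=\eps/[4k(1-\eps)+\eps]$, for which
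\begin{equation}
\frac{\kappa}{1+\kappa}=\frac{\eps}{4k(1-\eps)+2\eps}.
\end{equation}
The cases $k=2$ and $k=1$ give Eqs.~\eqref{eq:lb} and~\eqref{eq:lbsep}.

\section{Lower bound without post-selection}
\label{app:det}

If $q\le\eps/8$, Eq.~\eqref{eq:lb} already gives $P\ge q$. Assume therefore that $q>\eps/8$, and put
\begin{equation}
\eta=\eps/4,\qquad\nu=1-\eta .
\end{equation}
Let $\mathcal D_i$ be the depolarizing channel on qubit $i$ that multiplies $X_i$, $Y_i$ and $Z_i$ by $\nu$. The idea is that any qubit entering or leaving a noisy gate suffers at least $\mathcal D_i$, whatever the protocol does.

\paragraph*{Step 1: factoring the noise.}
We claim that $\Lambda=\mathcal K\mathcal D_1\mathcal D_2=\mathcal D_1\mathcal D_2\mathcal K$ for a Pauli channel $\mathcal K$. Define $\mathcal K$ to multiply each Pauli operator of weight $w\ge1$ by $(1-\eps)\nu^{-w}$ and to fix the identity. Inverting this relation, $\mathcal K$ applies each Pauli error of weight $w$ with coefficient $k_w$, where
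\begin{align}
16k_0&=1+(1-\eps)(6\nu^{-1}+9\nu^{-2}),\nonumber\\
16k_1&=1+(1-\eps)(2\nu^{-1}-3\nu^{-2}),\\
16k_2&=1+(1-\eps)(\nu^{-2}-2\nu^{-1}).\nonumber
\end{align}
Clearly $k_0>0$. Also $16k_2\ge\eps$, since $y^2-2y\ge-1$. Finally,
\begin{equation}
16\nu^2k_1=\nu^2-(1-4\eta)(1+2\eta)=9\eta^2\ge0 .
\end{equation}
This proves the claim. As $\Lambda$ commutes with the gate, the factors $\mathcal D_1\mathcal D_2$ may be placed either at the input or at the output of any noisy gate. Likewise, since $q>\eta/2$, a noisy measurement equals $\mathcal D_i$ followed by a measurement with a smaller flip probability.

\paragraph*{Step 2: moving the noise.}
Condition on $h$ as in Appendix~\ref{app:post}. If the root is unused or is measured first, the conditional error is at least $q$. Otherwise a CNOT $C$ acts on the root and a partner $j$. We may take the root to be the control, since Hadamard gates reverse a CNOT.

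The channel $\mathcal D_i$ commutes with single-qubit unitaries and with all operations on other qubits, including measurements. For each of $r$ and $j$, we extract $\mathcal D_i$ from the input of its next noisy operation and move it back to just after $C$. The identity of that operation may depend on later outcomes, but the factor is present in every branch. If the qubit is never used again, inserting $\mathcal D_i$ changes nothing. What remains of the protocol is an $x$-independent measurement.

Before $C$, we extract the factors at the output of each two-qubit gate and delay them until the qubit concerned is next used in a noisy operation. If $j$ has taken part in a two-qubit gate since it was last prepared or measured, a factor $\mathcal D_j$ then stands just before $C$. If it has not, $j$ is in a product state with all other qubits. No gate is used twice in this accounting.

Let $\rho_x$ be the state after $C$ and these single-qubit channels, leaving out the noise $\Lambda$ of $C$ itself. Put $T=\frac12\|\rho_0-\rho_1\|_1$. The marginal on $E$ is independent of $x$, so $\Lambda$ multiplies $\rho_0-\rho_1$ by $1-\eps$. By the Helstrom bound~\cite{helstrom}, the conditional error is at least
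\begin{equation}
\tfrac12\big[1-(1-\eps)T\big].
\label{eq:helstrom}
\end{equation}
This equals $F(\eps)$ at $T=\nu$, and $F(\eps)-\eps(1-\eps)/128$ at $T=\nu+\eta/16$. It remains to bound $T$.

\paragraph*{Step 3: a partner in a product state.}
Let $\Delta$ be the difference of the two states of $rj$ right after the ideal gate. Its weight-one part is $\Delta_1=(\mathbf u\cdot\boldsymbol\sigma_r+\mathbf v\cdot\boldsymbol\sigma_j)/4$, where $\mathbf u$ and $\mathbf v$ are differences of Bloch vectors. The eigenvalues of $\Delta_1$ are $(\pm|\mathbf u|\pm|\mathbf v|)/4$, so $\|\Delta_1\|_1=\max\{|\mathbf u|,|\mathbf v|\}\le2$. Since $\|\Delta\|_1\le2$ and
\begin{equation}
\mathcal D_r\mathcal D_j(\Delta)=\nu^2\Delta+\nu\eta\,\Delta_1,
\end{equation}
we get $T\le\nu^2+\nu\eta=\nu$.

\paragraph*{Step 4: a partner that has been through a gate.}
Let $\mathcal C$ denote conjugation by $C$. Up to a final unitary, $\rho_x=\mathcal N(\phi_x\otimes\tau_{jE})$, where $\mathcal N=\mathcal C^{-1}\mathcal D_r\mathcal D_j\,\mathcal C\,\mathcal D_j$ is a Pauli channel on $rj$.

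We may replace $\tau_{jE}$ by a Bell state $\Phi_{jj'}$, by the teleportation argument of Ref.~\cite{bdsw}. Indeed, given $\mathcal N(\phi_x\otimes\Phi)$, prepare a copy of $\tau$ and teleport its first qubit through the pair $j'j$. The Pauli correction on $j$ commutes with $\mathcal N$, so the result is $\mathcal N(\phi_x\otimes\tau)$. Trace distance cannot increase under this operation.

Write $\phi_0-\phi_1=\mathbf n\cdot\boldsymbol\sigma$ for a unit vector $\mathbf n$, and $\Phi=\frac14\sum_QQ\otimes Q^{\mathsf T}$. Conjugating by the CNOT shows that $\mathcal N$ multiplies $A_r\otimes Q_j$ by the following factors.
\begin{center}
\begin{tabular}{c|cccc}
 & $Q=I$ & $X$ & $Y$ & $Z$\\
\hline
$A=Z$ & $\nu$ & $\nu^3$ & $\nu^2$ & $\nu^2$\\
$A=X,Y$ & $\nu^2$ & $\nu^2$ & $\nu^3$ & $\nu^3$
\end{tabular}
\end{center}
The operator $Q\otimes Q^{\mathsf T}$ has eigenvalue $+1$ on the Bell state $B\Phi B$ if the Pauli operators $B$ and $Q$ commute, and $-1$ otherwise. Hence $\mathcal N(\mathbf n\cdot\boldsymbol\sigma\otimes\Phi)$ is block diagonal in the Bell basis. Its blocks are $\lambda_\perp(n_xX+n_yY)+\lambda_zn_zZ$, with these coefficients:
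\begin{center}
\begin{tabular}{c|cc}
$B$ & $\lambda_z$ & $\lambda_\perp$\\
\hline
$I$ & $\nu(1+\nu)^2/4$ & $\nu^2(1+\nu)/2$\\
$X$ & $\nu\eta^2/4$ & $\nu^2\eta/2$\\
$Y,Z$ & $\nu\eta(1+\nu)/4$ & $0$
\end{tabular}
\end{center}
With $c=|n_z|$ and $s=\sqrt{1-c^2}$, summing over the four blocks gives
\begin{align}
T\le{}&\frac{\nu(1+\nu)}{4}\sqrt{(1+\nu)^2c^2+4\nu^2s^2}\nonumber\\
&+\frac{\nu\eta}{4}\sqrt{\eta^2c^2+4\nu^2s^2}+\frac{\nu\eta(1+\nu)}{2}\,c .
\label{eq:T}
\end{align}

If only Clifford gates have acted on the root, $\mathbf n$ is a coordinate axis. The right side of Eq.~\eqref{eq:T} is then $\nu$ for $s=0$ and $\nu^2$ for $s=1$. So $T\le\nu$, and with Step 3 and Eq.~\eqref{eq:helstrom} this proves Eq.~\eqref{eq:lbcliff}.

For general $\mathbf n$, the first radicand equals $(1+\nu)^2-\eta(1+3\nu)s^2$. By concavity, its square root is at most
\begin{equation}
1+\nu-\frac{\eta(1+3\nu)s^2}{2(1+\nu)} .
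\end{equation}
The second square root is at most $\eta+2\nu s$, and $c\le1-s^2/2$. Substituting these bounds and using $3+5\nu\ge8\nu$, we find
\begin{align}
T&\le\nu+\nu\eta\Big[\frac{\nu s}{2}-\frac{3+5\nu}{8}s^2\Big]\nonumber\\
&\le\nu+\nu^2\eta\Big(\frac s2-s^2\Big)\le\nu+\frac{\eta}{16}.
\end{align}
Inserting this in Eq.~\eqref{eq:helstrom} and averaging over $h$ proves Eq.~\eqref{eq:lbdet}.

\end{document}
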